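\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}

\title{Density bounds for affinely dependent configurations in $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\geq4$ and $d\geq2K^2$. Let $X\subset\Z^d$ be a minimal affinely dependent set of $K$ points that lies on no sphere, such as a simplex together with its barycenter. We prove that if $A\subseteq[N]^d$ contains no similar copy of $X$, then
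\[
 |A|\ll_{X,d}N^d\exp\bigl(-c_{X,d}(\log N)^{1/8}\bigr).
\]
This answers the barycenter question of Lott, Magyar and Ponagandla, and Behrend's construction shows that in that case the bound has the right shape. When the dependence has coefficients $\pm1$, we obtain the power saving $|A|\ll N^{d-c}$. This applies to every parallelogram that is not a rectangle, so a power saving does not require the configuration to be spherical. The proofs combine cut operators with sifting, almost-periodicity, and an induction on scale for additive energy.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometric Ramsey theory asks how dense a set of lattice points must be before it contains a given shape. Let $X=\{v_1,\dots,v_K\}\subseteq\Z^d$. We call $x_1,\dots,x_K\in\Z^d$ a \emph{similar copy} of $X$ if $|x_i-x_j|^2=t|v_i-v_j|^2$ for some $t>0$ and all $i,j$. We write $r_X(N)$ for the largest size of a subset of $[N]^d$ containing no such copy.

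The theorem of Furstenberg and Katznelson~\cite{FK} gives $r_X(N)=o(N^d)$, but its effective proofs yield almost no rate. For affinely independent $X$ in high dimension, Magyar~\cite{Magyar} saved a power of $\log N$. Lott, Magyar and Ponagandla~\cite{LMP} recently proved that $r_X(N)\ll N^{d-c}$ when $d\geq4K+4$. They asked for bounds for configurations with affine dependences, and proposed a simplex with its barycenter as the first case to try.

A dependence changes the nature of the problem. We call $X$ a \emph{circuit} if it is affinely dependent and each proper subset is affinely independent. There are then nonzero integers $c_1,\dots,c_K$, unique up to scaling, with
\begin{equation}\label{eq:relation}
 \sum_ic_i=0,\qquad\sum_ic_iv_i=0.
\end{equation}
The circuit lies on a sphere if and only if $\sum_ic_i|v_i|^2=0$. Every similar copy satisfies the same linear relation. So if $S\subseteq[N]$ contains only constant solutions of $\sum_ic_iy_i=0$, then
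\begin{equation}\label{eq:projection}
 r_X(N)\geq|S|^d.
\end{equation}
Thus a Roth-type problem has to be solved at the same time as a system of quadratic equations.

We prove two theorems.

\begin{theorem}\label{thm:main}
Let $K\geq4$ and $d\geq2K^2$, and let $X\subseteq\Z^d$ be a circuit of $K$ points that lies on no sphere. There are $C,c>0$, depending only on $X$ and $d$, such that
\[
 r_X(N)\leq CN^d\exp\bigl(-c(\log N)^{1/8}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:power}
Suppose in addition that every $c_i$ in \eqref{eq:relation} equals $\pm1$. Then $r_X(N)\leq CN^{d-c}$ for some $C,c>0$ depending only on $X$ and $d$. In particular, this holds for every non-rectangular lattice parallelogram when $d\geq32$.
\end{theorem}

If one point of $X$ is a convex combination of the others, Behrend's construction~\cite{Behrend} supplies a set $S$ in \eqref{eq:projection} of size $N\exp(-O(\sqrt{\log N}))$. This determines the shape of $r_X(N)$ for the barycenter.

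\begin{cor}
Let $X\subseteq\Z^d$ consist of the vertices and the barycenter of a nondegenerate $m$-simplex, where $m\geq2$ and $d\geq2(m+2)^2$. Then for large $N$,
\[
 \exp\bigl(-C(\log N)^{1/2}\bigr)\leq r_X(N)/N^d\leq\exp\bigl(-c(\log N)^{1/8}\bigr).
\]
\end{cor}

Since the primes have density about $1/\log N$, both theorems also hold for the relative density of subsets of the prime lattice. They have the following Euclidean consequence, proved in Appendix~\ref{app:continuous}.

\begin{cor}\label{cor:continuous}
Let $X$ be as in Theorem~\ref{thm:main}. Every measurable $E\subseteq[0,1]^d$ of measure $\alpha>0$ contains a similar copy of $X$ with ratio at least $\exp(-C\log^8(2/\alpha))$. For $X$ as in Theorem~\ref{thm:power}, the ratio can be taken to be at least $c\alpha^C$.
\end{cor}

We know of no earlier quantitative result for the barycenter of a simplex of general dimension, beyond the multidimensional Szemer\'edi theorem. For quadrilaterals in $\Z^2$, Prendiville's theorem on matrix progressions~\cite{Prendiville} saves a power of $\log\log N$. Quasipolynomial bounds are known for the linear equation alone~\cite{SS,KM}, and have been announced for progressions of every length~\cite{OpenAIAP}. These results give affine copies of $X$ without controlling their shape. For one linear equation together with one diagonal quadratic equation in scalar variables, see Keil~\cite{Keil} and Henriot~\cite{Henriot}.

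Theorem~\ref{thm:power} contrasts with the theory of copies at a prescribed scale, where non-spherical sets can be avoided~\cite{EGMRSS}. One might hope to extend it to all parallelepipeds, since a power saving holds for their affine copies. In Appendix~\ref{app:lower} we show that this is false.

\begin{proposition}\label{prop:cube}
Let $X\subseteq\Z^d$ be the vertex set of a four-dimensional parallelepiped whose edge vectors have Gram matrix $(g_{ij})$. If $g_{12}g_{34}+g_{13}g_{24}+g_{14}g_{23}\neq0$, then $r_X(N)\gg N^d\exp(-C\sqrt{\log N})$.
\end{proposition}

Several questions remain open. Our arguments do not cover spherical circuits, which are the other test case in \cite{LMP}, or configurations with two independent dependences. In both cases the phases $e(\theta|x|^2)$ obstruct linear Fourier analysis.

A power saving for all cyclic quadrilaterals would be a much stronger statement than it appears. With $a=(1,0,0)$ and $b=(1,1,1)$, the points $3a,-a,b,-b$ are concyclic and satisfy $x+3y=2z+2w$. By \eqref{eq:projection}, a power saving for them would give one for this equation in $[N]$. That would answer a question of Ruzsa~\cite{Ruzsa}; see \cite{HS} for recent lower bounds.

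\section{Attribution and AI disclosure}

Cut operators, the large-sieve bound for them, and induction on scale for the density come from \cite{LMP}. Section~\ref{sec:bohr} adapts known arguments: regular Bohr sets are due to Bourgain~\cite{Bourgain}, sifting to Kelley and Meka~\cite{KM} (we follow Bloom and Sisask~\cite{BS}), and the passage from almost-periods to Bohr sets to Chang~\cite{Chang}, Sanders~\cite{Sanders} and Schoen and Sisask~\cite{SS}. A norm-like counting functional drives the induction in \cite{OpenAISq}, and Gaussian convolution identities are used in density theorems by Durcik and Kova\v c~\cite{DK}.

The new ingredients are the cuts in Lemma~\ref{lem:cuts}, the counting measure and relative arc estimates in Section~\ref{sec:increment}, and the argument of Section~\ref{sec:power}. This manuscript was written by an AI system.

\section{Notation and standard definitions}

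\begin{itemize}
\item We write $[N]=\{1,\dots,N\}$, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The distance from $x$ to $\Z$ is $\|x\|_\T$.
\item Convolutions and $\ell^p$ norms on $\Z^d$ use counting measure. For a finite set $B$, we write $\mu_B=\1_B/|B|$ and let $\E_B$ denote the average over $B$. We abbreviate $\mu_{q,\ell}=\mu_{q\{0,\dots,\ell-1\}^d}$.
\item From Section~\ref{sec:kitaoka} on, $X$, $K$ and $d$ are as in Theorem~\ref{thm:main}. Implied constants may depend on $X$ and $d$. They depend on the small parameter $\eps>0$ only when a subscript says so.
\end{itemize}

\section{Outline of the proof}

The affine copies of $X$ form a lattice $V^d$, and inside it the similar copies are cut out by $L=K(K-3)/2$ quadratic forms. In each proof we place a measure $\sigma$ on the affine copies in $A$, and apply the circle method to these forms only. We need two estimates for the resulting exponential sum. It must decay in the height of the frequency, and at bounded height it must be close to the sum for a smooth measure. Neither estimate may lose a power of the density of $A$.

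To get decay, we move two points of the copy in one direction and two other points in a second direction, keeping the linear relation. Since $X$ is not spherical, some such pair of moves sees each frequency. The sum then becomes a cut operator applied to two convolutions, so it is controlled by local additive energies of $A$.

For Theorem~\ref{thm:main}, we iterate until $A$ has no density increment on a Bohr set. Sifting then shows that all the local energies have essentially their random size. The Bohr set itself may be badly distributed in residue classes, which would spoil the cut operator bound. We repair this by applying induction on scale to the Bohr set rather than to $A$.

For Theorem~\ref{thm:power}, the number of affine copies is itself an additive energy. We therefore leave the energy large, and choose the window on which it is extremal. H\"older's inequality then gives both estimates, and no Bohr sets are needed.

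\section{Kitaoka's estimate and the orthogonality relation}\label{sec:kitaoka}

Let $V=\{y\in\Z^K:\sum_ic_iy_i=0\}$. We identify $V^d$ with the set of tuples $u\in(\Z^d)^K$ satisfying $\sum_ic_iu_i=0$, so $v=(v_1,\dots,v_K)\in V^d$. For $w\in\R^d$ and $y\in\R^K$, put $wy=(y_1w,\dots,y_Kw)$. A quadratic form $P(y)=\sum m_{ij}y_iy_j$ acts on tuples by $P(u)=\sum m_{ij}u_i\cdot u_j$.

Let $\mathcal W$ be the space of rational quadratic forms on $V$ that are invariant under adding $(1,\dots,1)$. It has dimension $\binom{K-1}2$. The subspace $\mathcal W_0=\{P\in\mathcal W:P(v)=0\}$ has dimension $L=K(K-3)/2$. Note that $d\geq4L+5$.

If $u\in V^d$ annihilates $\mathcal W_0$, then there is $t$ with $P(u)=tP(v)$ for all $P\in\mathcal W$. Taking $P=(y_i-y_j)^2$ shows that $u$ is either constant or a similar copy of $X$.

Let $\delta_1,\dots,\delta_K$ be the standard basis of $\Z^K$, and define
\[
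 b_i=\prod_{j\neq i}c_j,\qquad e_{ij}=b_i\delta_i-b_j\delta_j\in V\quad(i\neq j).
\]
Adding $we_{ij}$ to a tuple moves only its $i$th and $j$th points.

\begin{lemma}\label{lem:cuts}
There are a basis $Q=(Q_1,\dots,Q_L)$ of $\mathcal W_0$ with integer coefficients and an integer $D\geq1$ with the following property. For each $m\in[L]$ there are distinct indices $i,j,i',j'$ such that, for all $\beta\in\R^L$ and all $u$,
\begin{equation}\label{eq:cut}
 \beta\cdot Q(u+we_{ij}+w'e_{i'j'})=D\beta_m\,w\cdot w'+\phi(w)+\phi'(w'),
\end{equation}
where $\phi$ and $\phi'$ depend on $u$ and $\beta$.
\end{lemma}

\begin{proof}
For distinct $i,j,i',j'$, consider the linear functional
\[
 P\mapsto P(e_{ij}+e_{i'j'})-P(e_{ij})-P(e_{i'j'}).
\]
It suffices to show that these functionals span the dual of $\mathcal W_0$. We can then choose a basis among them and let $Q$ be a multiple of the dual basis.

Suppose they all vanish on $P\in\mathcal W_0$. Write $P=\sum c_ic_jn_{ij}y_iy_j$ with $n_{ij}=n_{ji}$. Then $n_{ii'}-n_{ij'}=n_{ji'}-n_{jj'}$ for all distinct indices. Hence $a_i=(n_{ij}+n_{ij'}-n_{jj'})/2$ does not depend on the choice of distinct $j,j'\neq i$, and $n_{ij}=a_i+a_j$ for $i\neq j$.

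The form $\sum_{i,j}c_ic_j(a_i+a_j)y_iy_j$ vanishes on $V$. Subtracting it, we find that $P=\sum_im_iy_i^2$ on $V$. Translation invariance gives $\sum_im_iy_i=0$ on $V$, so $P$ is a multiple of $\sum_ic_iy_i^2$. This form does not vanish at $v$, because $X$ is not spherical. So $P=0$.
\end{proof}

We call $(ij,i'j')$ the \emph{cut for $m$}.

\begin{lemma}\label{lem:kitaoka}
Let $V'\subseteq V$ be a fixed subgroup of finite index. For large $R$, there are $\gg_{V'}R^{(K-1)d-2L}$ tuples $u\in(V')^d$ with $|u|_\infty\leq R$ and $Q(u)=0$.
\end{lemma}

\begin{proof}
We use Kitaoka's estimate~\cite{Kitaoka} in the form given by \cite[Lemma~5.1]{LMP}. A nondegenerate simplex in $\Z^d$ with $J\geq3$ vertices, where $d\geq4J+4$, has $\gg R^{Jd-J(J-1)+2}$ similar copies in $[R]^d$.

Apply this to $v_1,\dots,v_{K-1}$, with $R$ replaced by a small multiple of $R$. Here $J(J-1)-2=2L$. Dilate each copy by $|c_K|\,[V:V']$ and define $u_K$ by the linear relation.
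\end{proof}

Given a scale $n\geq1$, define the \emph{height} of $\xi\in\T$ and of $\beta\in\T^L$ by
\[
 H(\xi)=\min_{q\geq1}\max\bigl(q,n^2\|q\xi\|_\T\bigr),\qquad H(\beta)=\max_mH(\beta_m).
\]
Dirichlet's theorem gives $H(\xi)\leq n$, and clearly $H(D\xi)\geq H(\xi)/D$. Let $q(\beta)$ be the product of minimizing denominators for $\beta_1,\dots,\beta_L$. With $H=H(\beta)$, we have
\begin{equation}\label{eq:denominator}
 q(\beta)\leq H^L,\qquad\|q(\beta)\beta_m\|_\T\leq H^L/n^2\quad(m\in[L]).
\end{equation}
For a finite measure $\sigma$ on $V^d$, put $\widehat\sigma(\beta)=\sum_u\sigma(u)e(\beta\cdot Q(u))$.

\begin{lemma}\label{lem:compare}
Suppose that $\sigma_0\{Q=0\}\gg n^{-2L}$ and that
\begin{equation}\label{eq:goal}
 |\widehat\sigma(\beta)-\widehat\sigma_0(\beta)|\ll\min\bigl(H(\beta)^{-2L-1},\ H(\beta)^{L+1}\eps^{1/4}\bigr)\qquad(\beta\in\T^L).
\end{equation}
If $\eps$ is small in terms of the implied constants, then $\sigma\{Q=0\}\gg n^{-2L}$.
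\end{lemma}

\begin{proof}
By orthogonality, $\sigma\{Q=0\}=\int_{\T^L}\widehat\sigma$. The set $\{H(\beta)\leq H\}$ has measure at most $(2H^2/n^2)^L$. So the integral of the right side of \eqref{eq:goal} is
\[
 \ll n^{-2L}\sum_{j\geq0}\min\bigl(2^{-j},2^{(3L+1)j}\eps^{1/4}\bigr),
\]
and this sum tends to $0$ with $\eps$.
\end{proof}

\section{Cut operators}

\subsection{The large-sieve estimate}

\begin{lemma}\label{lem:sieve}
The matrix $(e(\xi w\cdot w'))$, indexed by $w,w'\in[1,2n]^d\cap\Z^d$, has operator norm $\ll n^dH(\xi)^{-d/2}$.
\end{lemma}

\begin{proof}
The matrix is a $d$-fold tensor power, so it is enough to treat $d=1$. Let $H=H(\xi)$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\leq n^2/H$ and $|q\xi-a|<H/n^2\leq1/q$. The definition of $H$ forces $q\geq H$.

As $w$ runs over an interval of length $q/2$, the points $\xi w$ are $1/(2q)$-separated in $\T$. The large sieve~\cite{MV} therefore bounds the square of the norm by $O((1+n/q)(n+q))=O(n^2/H)$.
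\end{proof}

\subsection{Spread measures}

Let $n\geq1/\eps$ be an integer. We call a probability measure $\eta$ on $[n]^d$ \emph{spread} if
\begin{equation}\label{eq:spread}
 \|\eta*\mu_{q,\ell}\|_\infty\leq(n/\ell)^\eps n^{-d}\qquad\text{whenever }q\ell\leq n.
\end{equation}
The uniform measure is spread. The next bound does not depend on the size of the support of $\eta$.

\begin{lemma}\label{lem:operator}
If $\eps$ is small and $\eta$ is spread, then for all functions $\Phi,\Phi'$,
\[
 \bigl|\E_{w,w'\sim\eta}\,\Phi(w)\Phi'(w')e(\xi w\cdot w')\bigr|\ll H(\xi)^{-2L-2}\|\Phi\|_{L^2(\eta)}\|\Phi'\|_{L^2(\eta)}.
\]
\end{lemma}

\begin{proof}
We may assume that $H=H(\xi)\geq2$ and that both norms are $1$. Let $q$ be a minimizing denominator and put $\ell=\lceil n/H^{2L+3}\rceil$, so that $q\ell\leq n$. Shifting $w$ and $w'$ by elements of $q\{0,\dots,\ell-1\}^d$ changes the phase by $O(\|q\xi\|_\T(\ell-1)n)=O(H^{-2L-2})$. At this cost we may replace $\Phi\eta$ by $(\Phi\eta)*\mu_{q,\ell}$, and likewise for $\Phi'$.

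By Cauchy--Schwarz and \eqref{eq:spread},
\[
 \|(\Phi\eta)*\mu_{q,\ell}\|_2^2\leq\|\eta*\mu_{q,\ell}\|_\infty\leq H^{(2L+3)\eps}n^{-d}.
\]
Lemma~\ref{lem:sieve} bounds the new sum by $O(H^{(2L+3)\eps-d/2})$. This suffices because $d\geq4L+5$.
\end{proof}

Let $\pi_\eta$ be the law of
\begin{equation}\label{eq:u}
 u=\sum_{i\neq j}w_{ij}e_{ij},\qquad\text{that is,}\qquad u_i=b_i\sum_{j\neq i}(w_{ij}-w_{ji}),
\end{equation}
where the $w_{ij}$, indexed by ordered pairs, are independent with law $\eta$. Write $\pi_0$ for $\pi_\eta$ when $\eta$ is uniform on $[n]^d$.

\begin{lemma}\label{lem:ambient}
Let $\eta$ be spread, let $n$ be large, and put $H=H(\beta)$. Then
\[
 |\widehat\pi_\eta(\beta)|\ll H^{-2L-2},\qquad|\widehat\pi_\eta(\beta)-\widehat\pi_0(\beta)|\ll H^L\eps^{1/2},\qquad\pi_0\{Q=0\}\gg n^{-2L}.
\]
\end{lemma}

\begin{proof}
Choose $m$ with $H(\beta_m)=H$, and fix all variables except the two in the cut for $m$. The first bound then follows from \eqref{eq:cut} and Lemma~\ref{lem:operator}.

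For the second we may assume that $H^L\eps^{1/2}\leq1/2$. Take $q=q(\beta)$ and $\ell=\lceil\eps n\rceil$. By \eqref{eq:denominator}, replacing $\eta$ by $\eta*\mu_{q,\ell}$ changes $\widehat\pi_\eta(\beta)$ by $O(H^L\eps)$. The new probability measure is supported on $[n+q\ell]^d$ and is at most $\eps^{-\eps}n^{-d}$ pointwise. So its $\ell^1$ distance from the uniform measure on $[n]^d$ is $O(\eps^{-\eps}-1+q\ell/n)=O(H^L\eps^{1/2})$.

For the third, the linear map \eqref{eq:u} has image $(V')^d$, with $V'$ of finite index in $V$. It vanishes when all the $w_{ij}$ are equal. If $c$ is small, each $u\in(V')^d$ with $|u|_\infty\leq cn$ therefore has a preimage with all coordinates in $[n/4,3n/4]$. Adding short elements of the kernel gives $\pi_0(u)\gg n^{-(K-1)d}$. Now apply Lemma~\ref{lem:kitaoka}.
\end{proof}

\section{Bohr sets and local energy}\label{sec:bohr}

In this section and the next, $k$ is a large parameter and $\tau=e^{-C_0k}$, where $C_0$ is large in terms of $\eps$, $X$ and $d$. We call a quantity \emph{negligible} if it is $O(\tau^{1/3})$. This includes any quantity of size $e^{O_\eps(k)}\tau^{1/2}$.

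\subsection{Bohr sets}

For a finite set $\Theta\subseteq\T^d$ and $n,\rho>0$, define
\[
 \|y\|_B=\max\Bigl(\frac{|y|_\infty}n,\ \max_{\theta\in\Theta}\frac{\|\theta\cdot y\|_\T}\rho\Bigr),\qquad B_\lambda=\{y\in\Z^d:\|y\|_B\leq\lambda\}.
\]
We call $B=B_1$ a \emph{Bohr set} of \emph{length} $n$, \emph{radius} $\rho$ and \emph{rank} $r=d+|\Theta|$. The dilate $B_\lambda$ has length $\lambda n$ and radius $\lambda\rho$. All ranks will be at most $\tau^{-1/3}$. The pigeonhole principle gives
\begin{equation}\label{eq:size}
 |B|\leq4^r|B_{1/2}|,\qquad|B_\lambda|\geq(\lambda\rho/2)^rn^d\quad(\lambda,\rho\leq1).
\end{equation}

We say that $B$ is \emph{regular} if $|B_{1+\tau}|\leq(1+\tau^{1/2})|B_{1-\tau}|$. In that case
\begin{equation}\label{eq:regular}
 \|\mu_B(\cdot+t)-\mu_B\|_1\leq\tau^{1/2}\qquad(t\in B_\tau).
\end{equation}
The interval $[1/2,1]$ contains $\gg1/\tau$ disjoint intervals $[\lambda(1-\tau),\lambda(1+\tau)]$. By \eqref{eq:size}, some $B_\lambda$ with $\lambda\in[1/2,1]$ is therefore regular. We call it a \emph{regular dilate} of $B$. A \emph{narrowing} of $B$ is a regular dilate of $B_\tau$.

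\subsection{Almost-periodicity}

We quote the theorem of Croot and Sisask~\cite{CS} in the form given in \cite[Theorem~2.1]{SS}.

\begin{theorem}\label{thm:CS}
Let $p\geq2$, $\delta\in(0,1)$ and $j\geq1$. Let $Y,S,Z$ be finite subsets of an abelian group with $|Y+Z|\leq\kappa|Y|$. There is $T\subseteq Z$ with $|T|\geq0.99\,\kappa^{-O(pj^2/\delta^2)}|Z|$ such that
\[
 \|\mu_Y*\1_S(\cdot+t)-\mu_Y*\1_S\|_p\leq\delta|S|^{1/p}\qquad(t\in jT-jT).
\]
\end{theorem}

\begin{lemma}\label{lem:periodic}
Let $B$ be regular, of rank $r$ and radius at most $1$. Let $A_1,A_2,S\subseteq\Z^d$ be finite, with $A_2$ contained in a translate of $B$. Suppose that $|B|/|A_2|$ and $|S|/|A_1|$ are at most $e^{O_\eps(k)}$, and put
\[
 \phi(x)=\E_{a\in A_1,\,b\in A_2}\1_S(x+a-b).
\]
There is a regular Bohr set $B'$ of rank at most $r+O_\eps(k^4)$, with length and radius between $\tau^4$ and $1$ times those of $B$, such that $|\phi(t)-\phi(0)|\leq\eps$ for all $t\in B'$.
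\end{lemma}

\begin{proof}
Let $Z$ be a narrowing of $B$, so that $|A_2+Z|\leq2|B|$. Apply Theorem~\ref{thm:CS} with $Y=A_2$, $\delta=\eps/12$, and integers $p,j\asymp_\eps k$ chosen large enough. We obtain $T\subseteq Z$ with $|T|\geq e^{-m}|Z|$, where $m=O_\eps(k^4)$.

Let $\phi_1$ be the convolution of $\phi=\mu_{-A_1}*\mu_{A_2}*\1_S$ with $j$ copies of $\mu_T*\mu_{-T}$. By H\"older's inequality,
\[
 \|\phi-\phi_1\|_\infty\leq\delta(|S|/|A_1|)^{1/p}\leq\eps/4.
\]
Also $\|\widehat\phi\|_{L^1(\T^d)}\leq(|S|/|A_1|)^{1/2}$. With $\Sigma=\{\zeta\in\T^d:|\widehat\mu_T(\zeta)|\geq1/2\}$, Fourier inversion gives
\begin{equation}\label{eq:phi1}
 |\phi_1(t)-\phi_1(0)|\leq(|S|/|A_1|)^{1/2}\Bigl(2\cdot4^{-j}+\sup_{\zeta\in\Sigma}|1-e(\zeta\cdot t)|\Bigr).
\end{equation}

It remains to control $\Sigma$. Put $J=\lceil16(m+2)\rceil$. Let $Z'$ be a regular dilate of $Z_{\tau/J}$, and let $\Sigma_0=\{\zeta:|\widehat\mu_{Z'}(\zeta)|\geq1/4\}$. The probability measure $\nu=\mu_{Z_{1+\tau}}*\mu_{Z'}^{*J}$ satisfies $\nu\geq\mu_Z/2$ pointwise, and $|\widehat\nu|\leq4^{-J}$ outside $\Sigma_0$.

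Choose $\Lambda\subseteq\Sigma$ as large as possible subject to two conditions: $|\Lambda|\leq J$, and no nontrivial combination of $\Lambda$ with coefficients $0,\pm1$ lies in $\Sigma_0$. Choose phases $\omega_\zeta$ with $\E_{x\in T}\cos(2\pi\zeta\cdot x+\omega_\zeta)\geq1/2$, and put
\[
 \Pi(x)=\prod_{\zeta\in\Lambda}\bigl(1+\tfrac14\cos(2\pi\zeta\cdot x+\omega_\zeta)\bigr).
\]
Expanding the product gives $\sum_x\nu(x)\Pi(x)\leq2$, so $\E_T\Pi\leq4e^m$. On the other hand, $\log(1+s)\geq s-s^2$ for $|s|\leq1/4$, so $\E_T\log\Pi\geq|\Lambda|/16$. Jensen's inequality shows that $|\Lambda|<J$.

By maximality, each $\zeta\in\Sigma$ is a $\{0,\pm1\}$-combination of $\Lambda$ plus an element of $\Sigma_0$. Adjoin $\Lambda$ to the frequencies of $Z'_\tau$, and let $B'$ be a regular dilate of the resulting Bohr set. For $t\in B'$, \eqref{eq:regular} gives $|1-e(\zeta\cdot t)|\leq4\tau^{1/2}$ on $\Sigma_0$. Also $\|\zeta\cdot t\|_\T\leq\tau/J$ on $\Lambda$. So the supremum in \eqref{eq:phi1} is $O(\tau^{1/2})$, and \eqref{eq:phi1} is at most $\eps/2$.
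\end{proof}

\subsection{The energy estimate}

Let $B^1$ be a regular Bohr set of rank $r$ and radius at most $1$, and let $B^2$ be a narrowing of it. For a real function $f$ on $\Z^d$, define
\[
 \En(f)=\E_{h,h'\in B^2}\Bigl(\E_{g\in B^1}f(g+h)f(g+h')\Bigr)^2.
\]

\begin{lemma}\label{lem:energy}
Let $f=M\1_A$ with $1\leq M\leq e^k$. Suppose that $\|f*\mu_{B'}\|_\infty\leq1+\eps$ for every regular Bohr set $B'$ of rank at most $r+C_\eps k^4$ whose length and radius are between $\tau^7$ and $1$ times those of $B^1$. If $C_\eps$ is large enough, then
\[
 \En(f)\leq1+O(\eps),\qquad\En(f-1)\ll\eps+|1-\E_{B^1}f|.
\]
\end{lemma}

\begin{proof}
Put $A'=A\cap B^1$ and $R(w)=M^2|A'\cap(A'+w)|/|B^1|$. By regularity, the inner average in $\En(f)$ differs negligibly from $R(h-h')$.

Suppose that $\E_{h,h'}R(h-h')^2\geq(1+10\eps)^2$, and let $B^3$ be a narrowing of $B^2$. By \eqref{eq:regular} we may add a random element of $B^3$ to $h'$. Averaging over $h'$ and applying H\"older's inequality, we find $y$ such that
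\[
 \E_{a\in B^2,\,b\in y+B^3}R(a-b)^p\geq(1+9\eps)^p\qquad(p\geq2).
\]
Fix an integer $p=O_\eps(1)$, $p\geq2$, with $((1+8\eps)/(1+9\eps))^p\leq\eps/2$.

Choose $g_1,\dots,g_p$ independently and uniformly from $B^1_{1+\tau}$, and put $A^*=\bigcap_i(A'-g_i)$. For $a\in B^2$ and any $b$,
\[
 \Pr(a,b\in A^*)=\kappa^{-p}R(a-b)^p,\qquad\kappa=M^2|B^1_{1+\tau}|/|B^1|\leq2M^2.
\]
Let $\lambda$ be the proportion of pairs $(a,b)\in B^2\times(y+B^3)$ with $a,b\in A^*$. Let $\lambda'$ be the proportion for which also $R(a-b)\leq1+8\eps$. Then $\E(\lambda-\lambda'/\eps)\geq\kappa^{-p}/2$, so we can fix $A^*$ with $\lambda\geq\kappa^{-p}/2$ and $\lambda'\leq\eps\lambda$.

Put $A_1=A^*\cap B^2$, $A_2=A^*\cap(y+B^3)$ and
\[
 S=\{w\in B^2-y-B^3:R(w)>1+8\eps\}.
\]
The sets $A_1,A_2$ have relative densities at least $e^{-O_\eps(k)}$, and $|S|\leq2|B^2|$. Lemma~\ref{lem:periodic} applies with $B=B^3$, and $\phi(0)\geq1-\eps$. So $\phi\geq1-2\eps$ on some $B'$ covered by our hypothesis. Hence
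\[
 (1+8\eps)(1-2\eps)\leq\|R*\mu_{B'}\|_\infty\leq\|f*\mu_{B'}\|_\infty\,\E_{B^1}f\leq(1+\eps)^2.
\]
This is false for small $\eps$, which proves the first bound.

For the second, let $m=\E_{B^1}f\leq1+\eps$, and let $R'(h,h')$ be the inner average in $\En(f)$. Up to negligible errors, Cauchy--Schwarz gives $\E R'\geq m^2$. Thus $\E(R'-1)^2\ll\eps+|1-m|$. The inner average in $\En(f-1)$ differs negligibly from $(R'-1)+2(1-m)$, and the bound follows.
\end{proof}

\section{The density increment}\label{sec:increment}

\begin{proposition}\label{prop:increment}
There are positive constants $\eps,C_0,C_1,k_0$, depending only on $X$ and $d$, such that the following holds for $k\geq k_0$. Let $B$ be a regular Bohr set of rank $r\leq e^k$, radius $\rho\in[\exp(-e^k),1]$ and length $n\geq(\tau\rho)^{-C_1r}$. Suppose that $A\subseteq\Z^d$ contains no similar copy of $X$ and has density $\alpha\geq e^{-k}$ in $B$.

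Then $A$ has density at least $(1+\eps)\alpha$ in some set $z+sB'$, where $z\in\Z^d$, $s\in\Z\setminus\{0\}$, and $B'$ is a regular Bohr set with
\begin{equation}\label{eq:admissible}
 \text{rank}\leq r+C_1k^4,\qquad\tau^{C_1}\rho\leq\text{radius}\leq1,\qquad\text{length}\geq(\tau\rho)^{C_1r}n.
\end{equation}
\end{proposition}

The constants are chosen in the order listed. Put $M=1/\alpha$ and $f=M\1_A$, so that $\E_Bf=1$. Suppose that the conclusion fails. Then
\begin{equation}\label{eq:noincrement}
 \E_{g\in B'}f(z+sg)\leq1+\eps
\end{equation}
for all $z$, all $s\neq0$ and all regular $B'$ satisfying \eqref{eq:admissible}. We will find a similar copy of $X$ in $A$.

\subsection{The counting measure}

Let $\psi(y)=\exp(-\tau^{-2}\|y\|_B)$. Among all cubes $z+q[m]^d$ with $qm\leq n$, choose $z_0+q_0[n_0]^d$ to maximize
\[
 m^\eps\,\E_{y\in z+q[m]^d}\psi(y).
\]
Since $\psi\geq1/e$ on $B_{\tau^2}$, \eqref{eq:size} shows that $\psi$ has average at least $(\tau\rho)^{O(r)}$ on some translate of $[\lfloor n\rfloor]^d$. As $n_0\leq n$, the same lower bound holds on the chosen cube. As $\psi\leq1$, we also have
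\begin{equation}\label{eq:n0}
 n_0\geq(\tau\rho)^{O_\eps(r)}n.
\end{equation}
In particular $n_0\geq\tau^{-3}$ if $C_1$ is large. From now on, heights are taken at scale $n_0$.

Let $\eta$ be the probability measure on $[n_0]^d$ proportional to $\psi(z_0+q_0w)$. It has three properties.
\begin{itemize}
\item[(i)] It is spread. This is the maximality of the chosen cube, compared with the translates of $q_0q[\ell]^d$.
\item[(ii)] We have $\eta\{w:z_0+q_0w\notin B_\tau\}\leq e^{-1/\tau}(\tau\rho)^{-O(r)}\leq\tau$.
\item[(iii)] If $|t|_\infty\leq\tau^3n_0$ and $\|q_0t\|_B\leq\tau^3$, then $\|\eta(\cdot+t)-\eta\|_1\ll\tau$.
\end{itemize}
For (iii), translation by $q_0t$ multiplies $\psi$ by $1+O(\tau)$. The boundary layer of $[n_0]^d$ of width $\tau^3n_0$ is covered by $O(\tau^{-3(d-1)})$ cubes of side $\lceil\tau^3n_0\rceil$. By (i), it has mass $O(\tau^{3-3\eps})$.

Choose $x$ uniformly from $B$. Independently, choose the $w_{ij}$ with law $\eta$, define $u$ by \eqref{eq:u}, and put $x_i=x+q_0u_i$. For functions $f_1,\dots,f_K$, let
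\[
 \mathcal S_\beta(f_1,\dots,f_K)=\E\,e(\beta\cdot Q(u))\prod_{i=1}^Kf_i(x_i).
\]
Let $\sigma$ be the law of $u$ weighted by $\prod_if(x_i)$. Then
\[
 \widehat\sigma(\beta)=\mathcal S_\beta(f,\dots,f),\qquad\widehat\pi_\eta(\beta)=\mathcal S_\beta(1,\dots,1).
\]
Write $H=H(\beta)$. The \emph{minor arcs} are the $\beta$ with $H>e^{Kk}$, and the \emph{major arcs} are the rest.

\subsection{The minor arcs}

Choose $m$ with $H(\beta_m)=H$, and relabel so that its cut is $(12,34)$. Fix all variables except $w_{12}$ and $w_{34}$. Then $f(x_1)f(x_2)$ depends only on $w_{12}$, the product $f(x_3)f(x_4)$ depends only on $w_{34}$, and the other factors are constant. On the minor arcs, \eqref{eq:cut} and Lemma~\ref{lem:operator} therefore give
\begin{equation}\label{eq:minor}
 |\widehat\sigma(\beta)|\ll M^KH^{-2L-2}\leq H^{-2L-1}.
\end{equation}

\subsection{The major arcs}

Here we must remove the factor $M^K$.

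\begin{lemma}\label{lem:major}
On the major arcs, $|\widehat\sigma(\beta)|\ll H^{-2L-2}$ and $|\widehat\sigma(\beta)-\widehat\pi_\eta(\beta)|\ll\eps^{1/4}$.
\end{lemma}

\begin{proof}
Let $q=q(\beta)\leq e^{KLk}\leq1/\tau$, and let $\Theta$ be the frequency set of $B$. Let $B^1$ be a regular dilate of the Bohr set with frequencies $q_0q\Theta$, length $\tau^4n_0$ and radius $\tau^4\rho$. Let $B^2$ be a narrowing of $B^1$, and put $s_i=q_0qb_i$.

For $g\in B^1$ we have $|qg|_\infty\leq\tau^3n_0$ and $\|q_0qg\|_B\leq\tau^3$. Consider the substitution
\begin{equation}\label{eq:shift}
 w_{ij}\mapsto w_{ij}+qg.
\end{equation}
It moves $x_i$ by $s_ig$, moves $x_j$ by $-s_jg$, and fixes the other points. By (iii), it changes the law of the variables by $O(\tau)$ in $\ell^1$. By \eqref{eq:denominator}, it changes $e(\beta\cdot Q(u))$ by $O(H^L\tau^4)=O(\tau)$. So we may make a bounded number of these substitutions in the averages below, at negligible cost.

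For a function $f_i$ and a point $z$, write $\En_i(f_i;z)$ for the energy $\En$ of $g\mapsto f_i(z+s_ig)$, and put $m_i(z)=\E_{g\in B^1}f(z+s_ig)$. By \eqref{eq:n0}, all Bohr sets in the hypothesis of Lemma~\ref{lem:energy} satisfy \eqref{eq:admissible} when $C_1$ is large. So \eqref{eq:noincrement} gives, for every $z$ and $i$,
\begin{equation}\label{eq:local}
 m_i(z)\leq1+\eps,\qquad\En_i(f;z)\ll1,\qquad\En_i(f-1;z)\ll\eps+|1-m_i(z)|.
\end{equation}

Now suppose that $f_1\in\{f,1,f-1\}$ and $f_i\in\{f,1\}$ for $i\geq2$. Apply \eqref{eq:shift} to $w_{12}$ and $w_{34}$, and average both shifts over $B^2$. Up to a negligible error,
\[
 \mathcal S_\beta(f_1,\dots,f_K)=\E\,e(\beta\cdot Q(u))\,\Pi\,\Phi\,\Phi',
\]
where $\Pi=\prod_{i\geq5}f_i(x_i)\geq0$ and
\[
 \Phi=\E_{h\in B^2}f_1(x_1+s_1h)f_2(x_2-s_2h),\qquad\Phi'=\E_{h\in B^2}f_3(x_3+s_3h)f_4(x_4-s_4h).
\]
The factor $\Phi$ does not depend on $w_{34}$, the factor $\Phi'$ does not depend on $w_{12}$, and $\Pi$ depends on neither. Let $\Gamma\leq1$ be the largest norm on $L^2(\eta)$ of the operator with kernel $e(\beta\cdot Q(u))$ in $(w_{12},w_{34})$, as the other variables vary. Cauchy--Schwarz gives
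\begin{equation}\label{eq:cs}
 |\mathcal S_\beta(f_1,\dots,f_K)|\leq\Gamma\,(\E\,\Pi\Phi^2)^{1/2}(\E\,\Pi\Phi'^2)^{1/2}+O(\tau^{1/3}).
\end{equation}

The point $x_3$ does not occur in $\Pi\Phi^2$. Applying \eqref{eq:shift} to $w_{i3}$ for each $i\neq3,4$, we may therefore move each point $x_i$ that does occur by an independent element of $s_iB^1$. The factor $\Pi$ then averages to at most $(1+\eps)^K$. Expanding the square, $\Phi^2$ averages to
\[
 \E_{h,h'\in B^2}\prod_{i=1,2}\ \E_{g\in B^1}f_i\bigl(x_i+s_i(g\pm h)\bigr)f_i\bigl(x_i+s_i(g\pm h')\bigr),
\]
with the sign $+$ for $i=1$ and $-$ for $i=2$. Since $B^2$ is symmetric, Cauchy--Schwarz in $(h,h')$ and \eqref{eq:local} yield
\begin{equation}\label{eq:pair}
 \E\,\Pi\Phi^2\ll\E\,\En_1(f_1;x_1)^{1/2}+\tau^{1/3}.
\end{equation}
In the same way, moving the points by means of the $w_{i1}$, we get $\E\,\Pi\Phi'^2\ll1$.

To prove the first bound, take every $f_i=f$, and relabel so that $(12,34)$ is the cut for an index $m$ with $H(\beta_m)=H$. Then $\Gamma\ll H^{-2L-2}$ by \eqref{eq:cut} and Lemma~\ref{lem:operator}. Also $\tau^{1/3}\leq H^{-2L-2}$ on the major arcs. The bound follows from \eqref{eq:local}, \eqref{eq:cs} and \eqref{eq:pair}.

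To prove the second, write $\widehat\sigma-\widehat\pi_\eta$ as a telescoping sum of $K$ terms. In each term one input is $f-1$ and the others are $f$ or $1$. Relabel so that $f_1=f-1$.

By (ii), outside an event of probability $O(\tau)$, the vector $q_0u_1+s_1g$ is a sum of $O(1)$ elements of $B_\tau$ for all $g\in B^1$. Since $B$ is regular and $x$ is independent of $u$, it follows that $\E\,m_1(x_1)$ differs negligibly from $\E_Bf=1$. As $m_1\leq1+\eps$ everywhere, this gives $\E|1-m_1(x_1)|\ll\eps$.

By \eqref{eq:local} and \eqref{eq:pair}, we obtain $\E\,\Pi\Phi^2\ll\eps^{1/2}$. Now use \eqref{eq:cs} with $\Gamma\leq1$.
\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Proposition~\ref{prop:increment}]
Lemma~\ref{lem:ambient}, Lemma~\ref{lem:major} and \eqref{eq:minor} give \eqref{eq:goal} with $\sigma_0=\pi_0$ at scale $n_0$. On the minor arcs we use that $H^{-2L-1}\leq e^{-k}\leq\eps$. The implied constants do not depend on $\eps$. So for a suitable fixed $\eps$, Lemma~\ref{lem:compare} gives $\sigma\{Q=0\}\gg n_0^{-2L}$.

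Once the other variables are fixed, $u_1=u_2$ holds for at most one value of $w_{13}$. By (i),
\[
 \sigma\{u_1=u_2\}\leq M^K\|\eta\|_\infty\leq e^{Kk}n_0^{\eps-d}\leq n_0^{-2L-1}.
\]
Hence there is a nonconstant $u$ with $Q(u)=0$, and a point $x$, such that every $x+q_0u_i$ lies in $A$. These points form a similar copy of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\subseteq[N]^d$ have density $\alpha$ and contain no similar copy of $X$. Put $k=k_0+\log(5^d/\alpha)$. Start from a regular dilate of the Bohr set with no frequencies, length $2N$ and radius $1$. The density of $A$ in it is at least $e^{-k}$.

Apply Proposition~\ref{prop:increment} repeatedly, each time replacing $A$ by $\{y:z+sy\in A\}$ and $B$ by $B'$. The new set again contains no similar copy of $X$. Densities cannot exceed $1$, so the hypotheses must fail within $O(k)$ steps.

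During these steps $r\ll k^5$ and $\log(1/\rho)\ll k^2$. The conditions on the rank and the radius therefore hold if $k_0$ is large, and it is the condition on the length that fails. Each step lowers the logarithm of the length by $O(k^7)$. Hence $\log N\ll k^8$, which is the required bound.
\end{proof}

\section{Induction on scale}\label{sec:power}

We now prove Theorem~\ref{thm:power}. Here every $c_i$ is $\pm1$, and each sign occurs $K/2$ times. Put $\nu=(K-1)d$ and $G_n(x)=\exp(-\pi|x|^2/n^2)$.

\subsection{The extremal window}

A \emph{window} of modulus $q\geq1$ and real length $\ell\geq1$ is a function on $\Z^d$ of the form
\[
 \omega_{z,a}(y)=G_{q\ell}(y-z)\,\1_{y\equiv a\ (\mathrm{mod}\ q)},\qquad z\in\R^d,\ a\in\Z^d.
\]
The \emph{energy} of $A$ in a window $\omega$ is
\[
 E(\omega)=\ell^{-\nu}\sum_{x\in V^d}\prod_i(\1_A\omega)(x_i)=\ell^{-\nu}\int_{\T^d}|\widehat{\1_A\omega}|^K.
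\]
We always have $E(\omega)\ll1$. For $A\subseteq[N]^d$ we also have $E(\omega)\leq\ell^{-\nu}|A|^K$, so $\sup_\omega\ell^\eps E(\omega)$ is finite.

Suppose that $|A|\geq C_2N^{d-\eps/K}$, where $C_2$ is large in terms of $\eps$. Let $\omega$ have modulus $1$, length $N$ and center $0$. Cauchy--Schwarz, applied to the $K/2$-fold convolution of $\1_A\omega$, gives $N^\eps E(\omega)\gg C_2^K$.

Choose a window on which $\ell^\eps E(\omega)$ is within a factor $1+\eps$ of its supremum. Call its length $n$ and its energy $E_0$. Then $n$ is as large as we please, and $E_0\geq n^{-\eps}$.

Restricting $A$ to a residue class and rescaling, we may assume that this window has modulus $1$. We also place the origin at its center. This replaces $\Z^d$ by a translate, which affects nothing because $V$ and $Q$ are translation invariant. Every window of length $\ell$ now satisfies
\begin{equation}\label{eq:extremal}
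 E(\omega)\leq T_\ell E_0,\qquad T_\ell:=(1+\eps)(n/\ell)^\eps.
\end{equation}
Define a probability measure on $V^d$ by
\[
 \sigma(x)=E_0^{-1}n^{-\nu}G_n(x)\prod_i\1_A(x_i).
\]

Let $\sigma_0$ be the probability measure defined in the same way with the whole lattice in place of $A$. For the whole lattice, $E(\omega)$ is bounded and tends uniformly to a positive constant as $\ell\to\infty$. So for large $n$ the whole lattice also satisfies \eqref{eq:extremal} and $E_0\geq n^{-\eps}$, and every estimate below holds for $\sigma_0$ as well. Lemma~\ref{lem:kitaoka} gives $\sigma_0\{Q=0\}\gg n^{-2L}$. We take heights at scale $n$.

\subsection{Decomposition into smaller windows}

Let $\ell\geq1$ and $q\ell\leq n/2$, and define $n'$ by $n'^2=n^2-q^2\ell^2$. Choose $z$ in the real span of $V^d$ with density $n'^{-\nu}G_{n'}$. Choose $a$ uniformly from $(V/qV)^d$, and put $F_i=\1_A\omega_{z_i,a_i}$. The convolution identity for Gaussians gives
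\begin{equation}\label{eq:mixture}
 \sigma(x)=E_0^{-1}\ell^{-\nu}\,\E_{z,a}\prod_iF_i(x_i).
\end{equation}
The total mass of the term indexed by $(z,a)$ is
\begin{equation}\label{eq:T}
 T(z,a)=E_0^{-1}\ell^{-\nu}\int_{\T^d}\prod_i\widehat{F_i}(c_i\zeta)\,d\zeta.
\end{equation}
Thus $\E T=1$, while H\"older's inequality and \eqref{eq:extremal} give $0\leq T\leq T_\ell$.

Formula \eqref{eq:mixture} defines a joint law for $(x,z,a)$ in which $x$ has law $\sigma$. Given $x$, the point $z$ is Gaussian with mean $(n'/n)^2x$ and width at most $q\ell$.

Take first $q=1$ and $\ell=n/2$. Then $T\ll1$, so $z$ has second moment $O(n^2)$ under the joint law. Its conditional mean is $3x/4$, so Jensen's inequality gives $\E_\sigma|x|^2\ll n^2$. For general $q$ and $\ell$ it follows that $\E|x-z|^2\ll(q\ell)^2$. Hence $\E|Q(x)-Q(z)|\ll nq\ell$.

Now let $\beta\in\T^L$, $H=H(\beta)$ and $q=q(\beta)$. Write $\beta_m=p_m/q_m+\theta_m$, where $q_m$ is a minimizing denominator. Then $(p_m,q_m)=1$ and $H(\beta_m)=q_m\max(1,n^2|\theta_m|)$. Put
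\[
 \chi(z,a)=e\Bigl(\sum_m\frac{p_m}{q_m}Q_m(a)+\sum_m\theta_mQ_m(z)\Bigr).
\]
Since $|\theta_m|\leq H/n^2$ and $q\leq H^L$, we obtain
\begin{equation}\label{eq:model}
 \widehat\sigma(\beta)=\E_{z,a}\,\chi(z,a)T(z,a)+O(H^{L+1}\ell/n).
\end{equation}

\subsection{The arc estimates}

\begin{lemma}\label{lem:powerarcs}
If $\eps$ is small, then $|\widehat\sigma(\beta)|\ll H^{-2L-2}$ and $|\widehat\sigma(\beta)-\widehat\sigma_0(\beta)|\ll H^{L+1}\eps^{1/2}$.
\end{lemma}

\begin{proof}
For the second bound we may assume that $H^L\eps\leq1/2$, and we take $\ell=\eps n$. Since $\E T=1$ and $T\leq T_\ell$, we have $\E|T-1|\leq2(T_\ell-1)\ll\eps^{1/2}$. By \eqref{eq:model}, both $\widehat\sigma(\beta)$ and $\widehat\sigma_0(\beta)$ are within $O(H^{L+1}\eps^{1/2})$ of $\E\chi$.

For the first bound we may assume that $H\geq2$. Choose $m$ with $H(\beta_m)=H$, relabel so that its cut is $(12,34)$, and put $J=3L+3$.

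Suppose first that $H^J\leq n$, and take $\ell=n/H^J$. The error in \eqref{eq:model} is then $O(H^{-2L-2})$. The vectors $e_{12}$ and $e_{34}$ are orthogonal. So we may write
\[
 z=z^\perp+ye_{12}+y'e_{34},
\]
where $z^\perp,y,y'$ are independent and $y,y'\in\R^d$ have densities $O(n^{-d})$. We may also replace $a$ by $a+he_{12}+h'e_{34}$, with $h,h'$ independent and uniform in $(\Z/q\Z)^d$.

Fix $z^\perp$ and $a$. By \eqref{eq:cut}, up to unimodular factors that depend only on $(y,h)$ or only on $(y',h')$, the function $\chi$ equals
\[
 e(Dp_m\,h\cdot h'/q_m)\;e(D\theta_m\,y\cdot y').
\]
By Plancherel's theorem on $(\Z/q\Z)^d$ and on $\R^d$, the operator with this kernel has norm
\[
 \ll q_m^{-d/2}\max(1,n^2|\theta_m|)^{-d/2}=H^{-d/2}.
\]

In \eqref{eq:T}, the product $\Phi_\zeta=\widehat{F_1}(c_1\zeta)\widehat{F_2}(c_2\zeta)$ depends only on $(y,h)$. The product $\Phi'_\zeta$ of the third and fourth factors depends only on $(y',h')$. The product $W(\zeta)$ of the remaining factors is fixed. Applying the operator bound for each $\zeta$ and then Cauchy--Schwarz, we get
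\[
 |\E\,\chi T|\ll H^{-d/2}E_0^{-1}\ell^{-\nu}\Bigl(\E\!\int|W||\Phi_\zeta|^2d\zeta\Bigr)^{1/2}\Bigl(\E\!\int|W||\Phi'_\zeta|^2d\zeta\Bigr)^{1/2}.
\]
Each integrand is a product of $K$ factors $|\widehat{F_i}|$. By H\"older's inequality and \eqref{eq:extremal}, the right side is $O(H^{-d/2}T_\ell)=O(H^{J\eps-d/2})$.

Suppose now that $H^J>n$. In the sum defining $\widehat\sigma(\beta)$, replace $x$ by $x+he_{12}+h'e_{34}$ and average over $h,h'\in[\lfloor n\rfloor]^d$. For fixed $x$, the summand has the form $\Phi(h)\Phi'(h')e(D\beta_mh\cdot h')$, with
\[
 \|\Phi\|_\infty\|\Phi'\|_\infty\ll E_0^{-1}n^{-\nu}G_{2n}(x).
\]
Applying Lemma~\ref{lem:sieve} and summing over $x$ gives $|\widehat\sigma(\beta)|\ll n^\eps H^{-d/2}\leq H^{J\eps-d/2}$.

In both cases $J\eps-d/2\leq-2L-2$ for small $\eps$, because $d\geq4L+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Lemma~\ref{lem:powerarcs}, applied to both $\sigma$ and $\sigma_0$, gives \eqref{eq:goal} with constants independent of $\eps$. Fix $\eps$ small enough for Lemma~\ref{lem:compare}, so that $\sigma\{Q=0\}\gg n^{-2L}$.

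The constant tuples have mass $O(n^{\eps+d-\nu})$, which is much smaller once $C_2$, and hence $n$, is large. So $A$ contains a similar copy of $X$. This proves the theorem with $c=\eps/K$.

A parallelogram is a circuit with $K=4$ and coefficients $\pm1$, and it lies on a sphere only if it is a rectangle.
\end{proof}

\appendix

\section{The continuous variant}\label{app:continuous}

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
Choose $N$ with $r_X(N)<\alpha N^d$. Theorem~\ref{thm:main} permits $N\leq\exp(C\log^8(2/\alpha))$, and Theorem~\ref{thm:power} permits $N\leq C\alpha^{-C}$. By averaging, some translate of $N^{-1}\Z^d$ meets $E\cap[0,1)^d$ in at least $\alpha N^d$ points. These points include a similar copy of $X$. Distinct points of the grid are at least $1/N$ apart, so the ratio of the copy is at least $1/(N|v_1-v_2|)$.
\end{proof}

\section{A Behrend construction for parallelepipeds}\label{app:lower}

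\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Let $N$ be large, and put $m=\lceil\sqrt{\log N}\,\rceil$ and $Y=\lceil(dN^2)^{1/m}\rceil$. Let $C'$ be large in terms of $(g_{ij})$. Consider the integers in $[0,Y^m)$ whose base-$Y$ digits are all less than $Y/C'$. Let $S$ be the largest class of these on which the sum of the squares of the digits is constant. Then $|S|\geq Y^m\exp(-O(\sqrt{\log N}))$. Averaging over integers $s$ with $|s|\leq Y^m$, we find $s$ such that
\[
 A=\{x\in[N]^d:|x|^2-s\in S\}
\]
has density at least $\exp(-O(\sqrt{\log N}))$.

Suppose that $A$ contains the points $x+\sum_i\omega_iu_i$ for all $\omega\in\{0,1\}^4$, where $u_i\cdot u_j=tg_{ij}$. The function
\[
 p(\omega)=\Bigl|x+\sum_i\omega_iu_i\Bigr|^2-s
\]
is a multilinear polynomial of degree at most two, in which $\omega_i\omega_j$ has coefficient $2tg_{ij}$. The vanishing of its higher coefficients, and the proportionality of its quadratic coefficients to $(g_{ij})_{i<j}$, are linear equations in the values $p(\omega)$ with bounded integer coefficients. Since $C'$ is large, these equations hold digit by digit.

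So the digit vector $\mathbf p(\omega)\in\Z^m$ is also multilinear of degree at most two, and its $\omega_i\omega_j$ coefficient is $g_{ij}\mathbf t$ for some $\mathbf t\in\R^m$. The coefficient of $\omega_1\omega_2\omega_3\omega_4$ in the multilinear expansion of $|\mathbf p(\omega)|^2$ is
\[
 2(g_{12}g_{34}+g_{13}g_{24}+g_{14}g_{23})|\mathbf t|^2.
\]
As $|\mathbf p|^2$ is constant, $\mathbf t=0$. Then $tg_{ij}=0$ for all $i<j$, and so $t=0$. Thus $A$ contains no similar copy of $X$.
\end{proof}

\end{document}
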